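# Chiral Lyotropic Lamellae: Ground-State Energy and Optimality of TGB States

Claude

*Autonomous unpublished manuscript*

A membrane of chiral molecules can admit twist by exposing an edge. Which torn structure is best has so far been judged by comparing trial shapes. We minimize the fully nonlinear free energy of Kamien and Lubensky over membranes of every shape and topology. If the cholesteric pitch exceeds a fixed multiple of the twist penetration depth $\lambda$, the lowest energy per unit area is exactly $-(K_2q_0-\mu)^2/2K_2$ when the chirality $K_2q_0$ exceeds the line tension $\mu$, and zero otherwise. Twist-grain-boundary (TGB) states approach this value. For stacks with spacing $d\ll\lambda$ we obtain the logarithmic correction and the lower critical chirality from matching upper and lower bounds.

## 1. Introduction

Chiral molecules prefer a twisted director, but layers whose molecules lie along the normal cannot twist [1]. Thermotropic smectics settle this conflict in the TGB phase, where rows of screw dislocations rotate the layers in steps [2]. Lubensky, Kamien and Stark [3] and Kamien and Lubensky [4] proposed that lyotropic lamellae do the same, with cores bounded by exposed membrane edge. From the energy of one helicoid, computed to quadratic order in its slope, Ref. [4] predicted that defects enter below the spacing

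$$d^*=\frac{K_2q_0-\mu}{\pi\gamma\ln(\lambda/\xi)},\tag{1.1}$$

where $\gamma$ is the tilt modulus and $\xi$ the core radius. Proliferating dislocations have since been imaged near a lyotropic smectic-to-cholesteric transition [5].

Later theory has treated the TGB lattice in linear elasticity [6], nonlinear grain boundaries [7], and the competition between TGB states and helical nanofilaments [8]. For single membranes, twisted ribbons and twisted edges have been analyzed [9,10]. These calculations evaluate particular structures, and so cannot exclude that some other structure enters first or does better. The smectic lower bounds that we know of concern single-valued layer displacements [11] or the de Gennes model at its dual point [12]. Matching bounds exist for the vortex phase of superconductors [13], but there the fields live on a fixed domain.

In this letter we derive a lower bound for arbitrary membranes and construct TGB states that meet it. We need no small-slope expansion and no core cutoff. The results are the exact energy (2.7) of free membranes and the two-sided bound (3.6) for stacks, which holds both at the onset of twist and far above it. We neglect thermal fluctuations throughout.

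## 2. Edges and Twist in Free Membranes

Let the membrane be a smooth oriented surface with any number of components and handles. It has area $A$ and normal $\mathbf N$, and its edges have total length $L$ and unit tangent $\mathbf t$. The director $\mathbf n$ makes an angle $\theta$ with $\mathbf N$. With $\nabla_\perp$ the gradient along the surface, set

$$H=\nabla_\perp\cdot\mathbf N,\qquad \mathbf W=\nabla_\perp\times\mathbf n,\qquad T=\mathbf n\cdot\mathbf W,\qquad h=K_2q_0 .$$

Measured from the flat, untwisted state, the free energy of Ref. [4] is

$$F=\frac12\int dS\left\{\kappa H^2+K_1(\nabla_\perp\cdot\mathbf n)^2+K_2T^2-2hT+K_3|\mathbf n\times\mathbf W|^2+\gamma\sin^2\theta\right\}+\mu L .\tag{2.1}$$

All constants are positive. We normalize $\gamma$ as in the quadratic energy of Ref. [4], so that $\lambda=\sqrt{K_2/\gamma}$. As in that work, there is no separate Gaussian curvature modulus. We assume

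$$\cos\theta\ge0,\qquad \eta\equiv(q_0\lambda)^2\left(1+K_2/K_3\right)<1 .\tag{2.2}$$

The first condition lets the molecules tilt as far as the membrane plane but not turn through it. The second says that the pitch is not too short.

We proceed in the manner of Bogomol'nyi [11,12], using an auxiliary field that plays the part of the magnetic field in London theory. For any Lipschitz function $\psi$, Stokes' theorem gives

$$\oint ds\,\psi\,\mathbf n\cdot\mathbf t=\int dS\left\{\psi\,\mathbf N\cdot\mathbf W+\nabla_\perp\psi\cdot(\mathbf n\times\mathbf N)\right\}.\tag{2.3}$$

Let $\mathbf W'$ and $\mathbf N'$ be the parts of $\mathbf W$ and $\mathbf N$ perpendicular to $\mathbf n$. Then $|\mathbf N'|=\sin\theta$ and $\mathbf N\cdot\mathbf W=T\cos\theta+\mathbf N'\cdot\mathbf W'$. We add the right side of (2.3) to $F$, subtract the left side, and complete the squares:

$$F=\oint ds\,(\mu-\psi\,\mathbf n\cdot\mathbf t)+\int dS\left\{\mathcal S-\frac{(h-\psi\cos\theta)^2}{2K_2}+\frac12\Big(\gamma-\frac{\psi^2}{K_3}\Big)\sin^2\theta+\nabla_\perp\psi\cdot(\mathbf n\times\mathbf N)\right\},\tag{2.4}$$

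where

$$2\mathcal S=\kappa H^2+K_1(\nabla_\perp\cdot\mathbf n)^2+K_2\Big(T-\frac{h-\psi\cos\theta}{K_2}\Big)^2+K_3\Big|\mathbf W'+\frac{\psi\mathbf N'}{K_3}\Big|^2\ge0 .\tag{2.5}$$

Now take $0\le\psi\le h$. By (2.2), $1-\cos\theta\le\sin^2\theta$, and so

$$(h-\psi\cos\theta)^2=(h-\psi)^2+2h\psi(1-\cos\theta)-\psi^2\sin^2\theta\le(h-\psi)^2+h^2\sin^2\theta .$$

With $\tilde\gamma=(1-\eta)\gamma$ we obtain

$$F\ge\oint ds\,(\mu-\psi\,\mathbf n\cdot\mathbf t)+\int dS\left\{\mathcal S-\frac{(h-\psi)^2}{2K_2}+\frac{\tilde\gamma}{2}\sin^2\theta-|\nabla_\perp\psi|\sin\theta\right\}.\tag{2.6}$$

For the constant choice $\psi=\min(h,\mu)$, every term except $-(h-\psi)^2/2K_2$ is non-negative. Section 4 constructs states that approach the resulting bound when $h>\mu$, and large flat discs approach it when $h\le\mu$. Thus, **over all membranes and directors obeying (2.2),**

$$\boxed{\;\inf\frac FA=-\frac12K_2k_0^2,\qquad k_0=\max\Big(0,\;q_0-\frac{\mu}{K_2}\Big).\;}\tag{2.7}$$

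No arrangement of pores, ribbons, handles or helicoids can improve on the flat membrane when $h\le\mu$.

For $h>\mu$, (2.6) also constrains every sequence of states that approaches (2.7), since each non-negative term must vanish per unit area. Hence $\theta$, $H$, $\nabla_\perp\cdot\mathbf n$ and $\mathbf W-k_0\mathbf n$ tend to zero in mean square, and $A^{-1}\oint ds\,(1-\mathbf n\cdot\mathbf t)\to0$. Equation (2.3) with $\psi=1$ then gives

$$\frac LA\to k_0,\qquad \frac1L\oint ds\,\mathbf n\cdot\mathbf t\to1 .\tag{2.8}$$

The edges must therefore run along the director, as the cores of screw dislocations do, and their density is fixed. The infimum is not attained, because $\mathbf n$ cannot be both normal to the surface and tangent to its edge.

## 3. Lamellar Stacks

In a stack, interlayer forces select a spacing $d$. To describe them without presupposing any geometry, we define the coarse-grained area density

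$$\rho(\mathbf x)=\int dS'\,w(\mathbf x-\mathbf x').$$

The kernel $w\ge0$ has unit integral. It is a uniform spherical shell of diameter $d$, convolved with a smooth radial bump of radius $d/2$. Since the shell projects uniformly onto any diameter, a flat stack of spacing $d$ has exactly $\rho=1/d$. We take

$$F_{\rm tot}=F+F_c+\frac\beta2\oint ds\,c^2,\qquad F_c=\frac B2\int d^3x\,(\rho d-1)^2 ,\tag{3.1}$$

where $B$ is the compression modulus and $c$ is the curvature of the edge. The edge stiffness $\beta$ [10] will not appear in the result. It serves only to control closed edges shorter than $\lambda$, and may be set to zero if those are excluded.

The sample lies in a ball of radius $R$ and volume $\Omega$, and membranes may end on the wall at no cost. The integral in $F_c$ extends to radius $R+d$. The ground-state energy per unit area is

$$f=\liminf_{R\to\infty}\;\inf\,F_{\rm tot}/A .\tag{3.2}$$

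The flat stack shows that $f\le0$.

Write $\Lambda_0=\ln(\lambda/d)$. Besides (2.2), we assume that $d/\lambda$ is sufficiently small and that

$$\mu\ge\frac{\gamma d}{2\pi}\Lambda_0,\qquad \beta\ge\frac{K_2d}{8\pi^3}\Lambda_0 .\tag{3.3}$$

For any fixed positive membrane constants, these conditions hold once $d$ is small enough. Below, $C$ and $C_0$ denote constants that depend only on $\kappa/K_2$, $K_1/K_2$, $K_3/K_2$, $Bd/\gamma$ and the shape of $w$. Define

$$\Lambda(k)=-\frac12\ln\Big(\frac{d^2}{\lambda^2}+kd\Big),\qquad \epsilon=C_0\gamma d\,(1+\eta\Lambda_0),\tag{3.4}$$

and let $k_\pm\ge0$ solve

$$K_2k_\pm+\frac{\gamma d}{4\pi}\Lambda(k_\pm)=h-\mu\pm\epsilon .\tag{3.5}$$

The left side increases with slope between $(1-1/8\pi)K_2$ and $K_2$. If it already exceeds the right side at zero, we set $k_\pm=0$. We will show that, for $C_0$ large enough,

$$\boxed{\;-\tfrac12K_2k_+^2\;\le\;f\;\le\;-\tfrac12K_2k_-^2 .\;}\tag{3.6}$$

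Relative to the logarithmic term in (3.5), the uncertainty $\epsilon$ is of order $\eta+1/\Lambda_0$. It is therefore small for a long pitch and a small spacing.

We prove the lower bound here and the upper bound in Section 4. Both use a simple inequality. For a function $G\ge0$, let $G^*(\mathbf x)$ be its supremum within a distance $d$ of $\mathbf x$. Since $w$ has range $d$,

$$\int dS\,G\le\int d^3x\,G^*\rho .\tag{3.7}$$

Completing the square in $\rho d-1$ then gives

$$\frac12F_c-\int dS\,G\ge-\frac1d\int d^3x\,G^*-\frac1{Bd^2}\int d^3x\,(G^*)^2 .\tag{3.8}$$

First we dispose of the wall. Whatever $\psi$ we choose, we multiply it by a cutoff that vanishes within $\lambda$ of the wall and equals one beyond $2\lambda$. Contact lines on the wall then drop out of (2.3), as do edges shorter than $\lambda$ that reach the wall. In this boundary shell the integrand of (2.6) is bounded below independently of $R$, so the shell adds only $O(R^2)$ to the integrals in (3.8). If $A\ge\Omega/2d$, this does not affect $f$. If $A<\Omega/2d$, then $F_c\ge B\Omega/8$, and the unused half of $F_c$ outweighs it.

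The constant choice of $\psi$ thus gives $f\ge-\frac12K_2k_0^2$, and it remains to treat the case $k_+<k_0$. Put $k=k_+$, $\Lambda=\Lambda(k)$ and $\ell=de^{\Lambda}$. Then $\ell\le\lambda$ and $k\ell^2\le d$. Also $\ell\gg d$, because $k<1/\lambda$.

Call an edge long if its length is at least $\lambda$. Let $L_>$ be the total length of the long edges, and let $r(\mathbf x)$ be the distance in space to the nearest one. We choose

$$\psi=h-K_2k-a\,u(r),\qquad a=\frac{\tilde\gamma d}{2\pi},\qquad u(r)=\begin{cases}\ln[\ell/\max(r,d)]&r\le\ell,\\0&r>\ell.\end{cases}\tag{3.9}$$

This is admissible, since $h\ge\psi\ge\mu-a\Lambda_0\ge0$ by (3.3). Minimizing over $\sin\theta$ shows that the area integrand in (2.6) is at least $-\frac12K_2k^2-G$, where $G=0$ for $r>\ell$ and

$$G=kau+\frac{a^2u^2}{2K_2}+\frac{a^2}{2\tilde\gamma\max(r,d)^2}\le\frac{C\gamma d^2}{\max(r,d)^2}\qquad(r\le\ell).\tag{3.10}$$

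To integrate $G$ we need no information about the shapes of the edges. A ball of radius $b$ whose center moves a distance $ds$ sweeps out new volume at most $\pi b^2ds$. There are at most $L_>/\lambda$ long edges, so

$${\rm Vol}\{r<b\}\le L_>\Big(\pi b^2+\frac{4\pi b^3}{3\lambda}\Big).$$

Since $G$ is a non-increasing function of $r$, it follows that

$$\frac1d\int d^3x\,G^*\le\frac{L_>}d\int_0^{\ell+d}db\;2\pi b\Big(1+\frac{2b}\lambda\Big)G\big(\max(b-d,0)\big)\le L_>\Big(\frac{a\Lambda}2+C\gamma d\Big).\tag{3.11}$$

The logarithm comes from the last term of $G$. The first two terms contribute at most $Cka\ell^2/d$ and $Ca^2\ell^2/K_2d$ per unit length, and both are at most $C\gamma d$. In the same way $\int d^3x\,(G^*)^2\le C\gamma^2d^2L_>$, so the last term of (3.8) costs at most $C\gamma dL_>$.

We now collect the edge terms. The definition of $k_+$ gives

$$\mu-h+K_2k\ge\epsilon-\frac{\gamma d}{4\pi}\Lambda .\tag{3.12}$$

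On a long edge $u=\Lambda$. After subtracting the costs just found, its net contribution per unit length is at least

$$\mu-h+K_2k+\frac{a\Lambda}{2}-C\gamma d\;\ge\;\epsilon-\eta\frac{\gamma d}{4\pi}\Lambda-C\gamma d\;\ge\;0,$$

provided $C_0$ is large enough.

On a closed edge of length $L_i<\lambda$, (3.12) gives $\mu-\psi\ge-\gamma d\Lambda_0/4\pi$. Fenchel's theorem states that $\oint ds\,|c|\ge2\pi$ for every closed curve [14]. With the Schwarz inequality and (3.3),

$$\frac\beta2\oint ds\,c^2\ge\frac{2\pi^2\beta}{L_i}\ge\frac{2\pi^2\beta}{\lambda^2}L_i\ge\frac{\gamma d\Lambda_0}{4\pi}L_i ,$$

so these edges also contribute a non-negative amount. What remains is $-\frac12K_2k_+^2A$, which proves the lower bound in (3.6).

## 4. Nonlinear TGB States

Let $h>\mu$ and $d/\lambda^2\le k\le q_0$. We take the director to be the cholesteric helix

$$\mathbf n(x)=(0,\sin kx,\cos kx),\qquad \mathbf m=\mathbf n\times\hat{\mathbf x}.$$

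On any surface $\nabla_\perp x=\hat{\mathbf x}-N_x\mathbf N$, and therefore

$$T=k(1-N_x^2),\qquad \nabla_\perp\cdot\mathbf n=-kN_x\,\mathbf N\cdot\mathbf m,\qquad \mathbf W'=kN_x\cos\theta\,\hat{\mathbf x}.$$

Since $|N_x|\le\sin\theta$ and $k\le q_0$,

$$F\le\Big(\frac12K_2k^2-hk\Big)A+\mu L+\frac12\int dS\left\{\kappa H^2+(1+C\eta)\gamma\sin^2\theta\right\}.\tag{4.1}$$

We need a surface that follows this director and is very nearly minimal. We start from the superposition of grain boundaries of Matsumoto, Kamien and Alexander [8], and then correct it at the cores.

Measure lengths in units of $d/2\pi$, and set

$$\ell=\sqrt{d/k},\qquad \alpha=k\ell=2\pi/\ell,\qquad \sigma=2\sin(\alpha/2).$$

The angle $\alpha$ is small because $\alpha^2=kd\le d/\lambda$. The $j$th boundary lies at $x=j\ell$ and carries the coordinates $X_j=x-j\ell$, $Y_j=\mathbf m(j\ell)\cdot\mathbf x$ and $Z_j=\mathbf n(j\ell)\cdot\mathbf x$. For $0<X_j<\ell$, define the phase

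$$\Phi=\mathbf n\big((j+\tfrac12)\ell\big)\cdot\mathbf x+j\pi+\sum_iv_i,\qquad v_i={\rm sgn}(X_i)\,{\rm Im}\ln\big(1-e^{-\sigma|X_i|-{\rm i}\sigma Y_i}\big).\tag{4.2}$$

On both sides of boundary $j$ this equals, modulo $2\pi$,

$$Z_j\cos\frac\alpha2+\arg\sinh\frac{\sigma(X_j+{\rm i}Y_j)}2+j\pi+\sum_{i\ne j}v_i .\tag{4.3}$$

Thus $\Phi$ is smooth and harmonic modulo $2\pi$, except on straight dislocation lines spaced by $\ell_d=2\pi/\sigma\ge\ell$ within each boundary.

Space is tiled by prisms of cross-section $\ell\times\ell_d$ centered on these lines. In one prism, with cylindrical coordinates $(r,\varphi,Z)$, we have $\Phi=\Phi_0+V$. Here $\Phi_0=Z+\varphi$ describes a helicoid, and $V$ is harmonic and smooth. By (4.3),

$$|\nabla^pV|\le C\alpha^p,\qquad|\nabla^{p-1}\partial_ZV|\le C\alpha^{p+1}\qquad(p=1,2,3),\tag{4.4}$$

where $\nabla^p$ stands for any derivative of order $p$. Indeed, each $v_i$ varies on the scale $1/\alpha$ and decays exponentially in $|i-j|$, while $|\partial Y_i/\partial Z_j|\le|i-j|\alpha$.

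The other boundaries shear each core through $\mathbf g(Z)=(\partial_XV,\partial_YV)|_{r=0}$, which is $O(\alpha)$. Left alone, this shear would cost a bending energy of order $\kappa\alpha^2/d$ per unit length. That exceeds the accuracy we need when $k\gg d/\lambda^2$. We remove it with a Jacobi field of the helicoid, that is, a deformation that preserves $H=0$ to first order.

The mean curvature of a level surface obeys

$$|\nabla\Phi|^3H=|\nabla\Phi|^2\Delta\Phi-\partial_i\Phi\,\partial_j\Phi\,\partial_i\partial_j\Phi .$$

The right side vanishes for $\Phi_0$. For $\Phi_0+P$, its part linear in $P$ is

$$\mathcal LP=(1+r^{-2})\Delta P-\partial_i\Phi_0\,\partial_j\Phi_0\,\partial_i\partial_jP+2r^{-3}\partial_rP .\tag{4.5}$$

For $P=U(r)\cos(\varphi-\varphi_0)$, the equation $\mathcal LP=0$ becomes $(1+r^2)U''+(r+2/r)U'=U$. It is solved by

$$U(r)=\sqrt{1+r^2}+\frac{{\rm arcsinh}\,r}{r}.\tag{4.6}$$

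This function is smooth at $r=0$. For $r\ge1$, the $p$th derivative of $U-r$ is $O(r^{-1-p}\ln2r)$. In each prism we set

$$\tilde\Phi=\Phi+\chi(r/\ell)\,[U(r)-r]\;\mathbf g(Z)\cdot\hat{\mathbf r},\tag{4.7}$$

where $\chi$ is smooth, equals one for $r\le\ell/4$ and vanishes for $r\ge\ell/3$. Our membrane is the surface $\tilde\Phi=0$ modulo $2\pi$. Near an axis $\partial_\varphi\tilde\Phi=1+O(\alpha)$, so the surface is a smooth graph $\varphi(r,Z)$ whose edge is the axis itself. The edges are straight, and $\beta$ costs nothing.

We claim that

$$|H|\le C\left[\frac{\alpha^2}{(1+r)^2}+\alpha^3\right].\tag{4.8}$$

To check this at a height $Z_0$, put $\mathbf g_0=\mathbf g(Z_0)$ and write

$$P=\tilde\Phi-\Phi_0=U\,\mathbf g_0\cdot\hat{\mathbf r}+Q_1+Q_2,$$

$$Q_1=V-r\,\mathbf g_0\cdot\hat{\mathbf r},\qquad Q_2=(U-r)(\chi\mathbf g-\mathbf g_0)\cdot\hat{\mathbf r}.$$

The first term of $P$ is annihilated by $\mathcal L$.

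For $r\ge1$, the first derivatives of $P$ are $O(\alpha)$ and the second derivatives are $O(\alpha^2+\alpha/r^2)$. The terms nonlinear in $P$ are therefore $O(\alpha^3+\alpha^2/r^2)$. The function $Q_1$ is harmonic, and $\partial_rQ_1=O(\alpha^2r)$ at $Z_0$, so (4.4) and (4.5) give $\mathcal LQ_1=O(\alpha^3+\alpha^2/r^2)$. At $Z_0$, each term of $\mathcal LQ_2$ either contains a $Z$ derivative of $\mathbf g$, which is $O(\alpha^3)$, or is confined to $r\ge\ell/4$, where it is $O(\alpha\ell^{-3}\ln\ell)$. This proves (4.8) for $r\ge1$.

For $r\le1$ we use subscripts for derivatives and write

$$H=\frac1r\partial_r\frac{r^2\tilde\Phi_r}{D}+\frac1r\partial_\varphi\frac{\tilde\Phi_\varphi}{D}+\partial_Z\frac{r\tilde\Phi_Z}{D},\qquad D^2=\tilde\Phi_\varphi^2+r^2\big(\tilde\Phi_r^2+\tilde\Phi_Z^2\big).$$

Because $\tilde\Phi_\varphi/D-1$ contains a factor $r^2$, $H$ is a smooth function of $r\in[0,1]$ and of the first and second $(r,\varphi,Z)$ derivatives of $\tilde\Phi$. At $Z_0$ these derivatives are $O(\alpha)$ for $P$ and $O(\alpha^2)$ for $Q_1+Q_2$. Taylor's theorem gives $H=O(\alpha^2)$, which completes the proof of (4.8).

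Next we estimate the tilt. Throughout the prism $\tilde\Phi_Z=1+O(\alpha^2)$, the transverse gradient of $\tilde\Phi$ is at most $C/r$, and $\mathbf n$ makes an angle at most $kr$ with the axis. Hence $\mathbf n\cdot\nabla\tilde\Phi=1+O(\alpha^2)>0$, as (2.2) requires. For $r\ge1$ the transverse gradient is $\hat{\boldsymbol\varphi}/r+O(\alpha)$, so

$$\sin\theta\le\min(1,\;1/r+C\alpha).\tag{4.9}$$

Finally we estimate the density. For $r\ge1$, both $|\nabla\tilde\Phi|-1$ and the second derivatives of $\tilde\Phi$ are $O(r^{-2})$. On a ball of radius $d$ far from the axis, $\tilde\Phi$ and its gradient are thus within $O(r^{-2})$ of those of a perfect flat stack. Near the axis, the area in such a ball is bounded. Therefore

$$|\rho d-1|\le C/(1+r)^2 .\tag{4.10}$$

We now integrate (4.8)–(4.10) over a prism, using (3.7), and restore the unit of length. With $\Lambda=\ln(\ell/d)\le\Lambda_0$,

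$$\frac1L\int dS\,\sin^2\theta\le\frac d{2\pi}(\Lambda+C),\qquad \frac\kappa L\int dS\,H^2\le C\kappa k^2d\le C\gamma d,$$

$$\frac{F_c}L\le CBd^2\le C\gamma d,\qquad \frac AL=\frac{\ell\ell_d}{d}+O(d\Lambda).$$

The last relation gives $L/A\le k(1+Ckd\Lambda)$. We insert these estimates into (4.1), noting that $\mu k\le K_2q_0^2\le\eta\gamma$ and $kd\Lambda^2\le C$. The result is

$$f\le\frac12K_2k^2-(h-\mu)k+k\left[\frac{\gamma d}{8\pi}\ln\frac1{kd}+C\gamma d(1+\eta\Lambda_0)\right].\tag{4.11}$$

If $k_-=0$, the flat stack gives the upper bound in (3.6). Otherwise choose $k=k_-+d/\lambda^2$, which is at most $q_0$ when $C_0\ge1$. Then $\frac12\ln(1/kd)=\Lambda(k_-)$. By (3.5), the bracket in (4.11) is at most $h-\mu-K_2k$ once $C_0\ge C+1$. Hence $f\le-\frac12K_2k^2\le-\frac12K_2k_-^2$, and (3.6) is proved.

For free membranes, cut out the part of this surface that lies in a ball. The length of the rim, averaged over radii between $R$ and $2R$, is at most the area in that shell divided by $R$. Some rim therefore has length $O(R^2)$, and its line energy is negligible. Taking $k=k_0$, then $R\to\infty$ and then $d\to0$ at fixed $Bd$ in (4.11) completes the proof of (2.7).

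## 5. The Critical Spacing

By (3.6), the flat stack is a ground state when $h-\mu\le\gamma d\Lambda_0/4\pi-\epsilon$. A TGB state has lower energy when $h-\mu>\gamma d\Lambda_0/4\pi+\epsilon$. The lower critical chirality, taken over all configurations, is therefore

$$K_2q_{c1}=\mu+\frac{\gamma d}{4\pi}\left[\ln\frac\lambda d+O(1+\eta\Lambda_0)\right].\tag{5.1}$$

For small $\eta$, the critical spacing obeys

$$d^*\ln\frac{\lambda}{d^*}\simeq\frac{4\pi(K_2q_0-\mu)}{\gamma},\tag{5.2}$$

and the first condition in (3.3) becomes $K_2q_0\lesssim\frac32\mu$. The form of the single-helicoid estimates [3,4] is thus that of the true threshold. The logarithm is cut off by the spacing, and no core radius appears. The prefactor in (5.2) is $4\pi^2$ times that in (1.1), because the tilt energy leading to (1.1) uses the height $b\arctan(y/x)$, whose pitch is $2\pi b$, while the other terms use the pitch $b$.

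Well above the threshold, (3.6) gives

$$f\simeq-\frac12K_2k_0^2+\frac{\gamma dk_0}{8\pi}\ln\frac1{k_0d}.\tag{5.3}$$

For small $d$ the twist approaches $q_0-\mu/K_2$. A measurement of the pitch as a function of chirality would thus determine $\mu/K_2$.

The order of the transition has been disputed. Ref. [4] expects it to be continuous in mean-field theory, while Luk'yanchuk has argued that a nonlinear attraction between dislocations can make the smectic-to-TGB transition discontinuous [15]. Our bounds do not decide this, but they limit any jump. Since $F$ is linear in $h$, a ground state with mean twist $\langle T\rangle$ gives $f(h+\epsilon)\le-\epsilon\langle T\rangle$. Suppose that $\eta\Lambda_0\le1$ and that $h$ is within $\epsilon$ of threshold. Then (3.6) gives $f(h+\epsilon)\ge-C\epsilon^2/K_2$, so the twist can jump by at most $Cd/\lambda^2$.

The condition $\cos\theta\ge0$ has physical content. It forbids, for example, a complete two-sided helicoid whose director lies along its axis. That structure has no edge, but its molecules turn through the membrane along the axis, as they do in the $\pi$-walls of colloidal membranes [16]. In an amphiphilic membrane such a line exposes the hydrophobic tails, and we have counted it as a pair of edges.

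Finally, we have shown that TGB states are optimal to the accuracy of (3.6), not that they are the only such states. Different lattices of dislocations may differ by terms within $\epsilon$. Choosing among them, and deciding whether thermal fluctuations melt them [4], remains open.
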